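\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diag}{diag}

\title[Good codes on finite simple groups]{Asymptotically good group codes on all non-Abelian finite simple groups}
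\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every finite field $\F$ and every $\eps>0$ there is $\delta>0$ such that the group algebra over $\F$ of every non-Abelian finite simple group contains a left ideal of rate at least $1-\eps$ and relative distance at least $\delta$. No relation between the field and the order of the group is assumed.

For alternating and symmetric groups, and for groups of Lie type in the characteristic of $\F$, the codes can be defined by boundedly many orbits of parity checks of bounded weight.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F$ with $r$ elements and characteristic $\ell$, and let $G$ be a finite group. A \emph{group code} on $G$ is a left ideal $C\subseteq \F[G]$, that is, a linear code with coordinates indexed by $G$ which is invariant under left translations. For a cyclic group this is the usual notion of a cyclic code. A family of codes of growing length is \emph{asymptotically good} if its rates and relative distances stay bounded away from zero.

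The problem of deciding which groups carry good codes goes back to Assmus, Mattson and Turyn \cite{AMT}, who posed it for cyclic groups. That case is still open. The first good group codes were found by Bazzi and Mitter \cite{BM} on suitable dihedral groups. Their method was extended to other fields and to certain metacyclic groups in \cite{BW,BMS,FL}. Good transitive codes also arise from towers of function fields \cite{St}.

If the parity checks are required to have bounded weight (LDPC codes), then cyclic groups \cite{BSS}, and more generally Abelian groups \cite{KW}, are ruled out. Kaufman and Lubotzky \cite{KL} constructed good transitive LDPC codes from edge-transitive Ramanujan graphs. Their symmetry groups are extensions of certain groups $\PSL_2(q)$ or $\mathrm{PGL}_2(q)$ by a cyclic group. Dinur, Liu and Zhang \cite{DLZ} obtained further examples from coset complexes of certain groups $\SL_3(q)$.

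In these works the groups are selected to suit the construction. Here the group is prescribed, and we settle the problem for all non-Abelian finite simple groups. The result is a counterpart for codes of the theory of finite simple groups as expanders \cite{KLN}. To our knowledge, good codes were not previously known on the alternating groups, on the groups $\PSL_2(p)$ with $p$ prime, or on classical groups of unbounded rank.

\begin{defi}
An \emph{$(\eps,\delta)$-code} on $G$ is a left ideal $C\subseteq\F[G]$ such that $\dim C\ge(1-\eps)|G|$ and every non-zero element of $C$ has at least $\delta|G|$ non-zero coefficients. The code is \emph{$w$-local} if it is the solution set of the left translates of at most $w$ linear equations, each involving at most $w$ coordinates.
\end{defi}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite field $\F$ and every $\eps\in(0,1)$ there exists $\delta>0$ such that every non-Abelian finite simple group has an $(\eps,\delta)$-code over $\F$.
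\end{theorem}

For two large families we obtain more.

\begin{theorem}\label{thm:local}
For every finite field $\F$ and every $\eps\in(0,1)$ there exist $\delta>0$ and $w$ such that each of the following groups has a $w$-local $(\eps,\delta)$-code over $\F$:
\begin{itemize}
\item[(i)] $\Alt(n)$ and $\Sym(n)$, for all $n$;
\item[(ii)] every finite simple group of Lie type whose defining characteristic is that of $\F$.
\end{itemize}
\end{theorem}

\begin{remark}
The code $\F[G]$ itself has relative distance $1/|G|$ and needs no checks. Both theorems therefore only have to be proved for sufficiently large groups. By the classification of finite simple groups, we are left with alternating groups and groups of Lie type.
\end{remark}

\begin{remark}
The rate can be taken arbitrarily close to one, so the theorems extend to other transitive actions. Let $H\le G$ have order at most $h$, and intersect an $(\eps/h,\delta)$-code with the space of functions constant on left cosets of $H$. This gives a $G$-invariant code on $G/H$ with rate at least $1-\eps$ and relative distance at least $\delta$.
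\end{remark}

The article is organized as follows. Section \ref{sec:examples} contains examples which explain the case distinctions in the proof. In Section \ref{sec:lifting} we show how to pass from codes on subgroups to codes on the whole group. Section \ref{sec:frobenius} constructs codes on Frobenius groups, by imposing an independent random constraint in each Fourier block. Alternating groups are treated in Section \ref{sec:alt} and groups of Lie type in Section \ref{sec:lie}. Section \ref{sec:questions} lists open questions. Three auxiliary lemmas are proved in the Appendix.

\section{Examples}\label{sec:examples}

\begin{enumerate}[(I)]
\item If $r$ is a primitive root modulo the prime $p$, the only cyclic codes of length $p$ are the zero code, the repetition code and their duals. So Theorem \ref{thm:main} cannot extend to Abelian simple groups, unless there are only finitely many such primes.
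\medskip
\item For $\F=\F_2$ and $G=\PSL_2(p)$ with $p$ an odd prime, we first construct a code on the Borel subgroup $\Z_p\rtimes\Z_{(p-1)/2}$. We then impose it on the cosets of boundedly many random conjugates of this subgroup.
\medskip
\item For $\F=\F_2$ and $G=\SL_2(2^e)$ this route is obstructed. Let $C$ be a code on the Borel subgroup $U\rtimes\Z_{2^e-1}$. Since $U$ is a $2$-group, the $U$-invariant words of $C$ form a space of dimension at least $\dim C/|U|$. They constitute a cyclic code whose rate and relative distance are no smaller than those of $C$. Thus good codes on these Borel subgroups would yield good cyclic codes. We use bounded subgroups of $U$ instead.
\medskip
\item Solvable subgroups of $\Alt(n)$ have order at most exponential in $n$, which is too small for the method of (II). We use a product of alternating groups generated by six subgroups of bounded order.
\end{enumerate}

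\section{From subgroups to the whole group}\label{sec:lifting}

Complex representations are assumed to be unitary. We write $\widehat G$ for the set of irreducible representations of $G$, and $d_\rho$ for the dimension of $\rho$. For $H\le G$ let $e_H=|H|^{-1}\sum_{h\in H}h\in\mathbb{C}[G]$. Thus $\rho(e_H)$ is the orthogonal projection onto the $H$-fixed vectors. The first lemma is a form of the expander code argument of Tanner and of Sipser and Spielman \cite{Ta,SS}.

\begin{lemma}\label{le:tanner}
Suppose that the subgroups $H_1,\dots,H_k\le G$ have $(\eps,\delta)$-codes, and that $\|\rho(e_{H_1}\cdots e_{H_k})\|\le\eta$ for all non-trivial $\rho\in\widehat G$. Then $G$ has a $(k\eps,\delta^k-\eta)$-code. It is $kw$-local if the given codes are $w$-local.
\end{lemma}

\begin{proof}
Let $C_i$ be the code on $H_i$ and put $C=\bigcap_i\F[G]C_i$. A word lies in $\F[G]C_i$ exactly when its restriction to each left coset of $H_i$ is a translate of a word of $C_i$. The claims about dimension and locality follow.

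Let $S$ be the support of a non-zero word of $C$. For $g\in S$ we have $|S\cap gH_i|\ge\delta|H_i|$, so $1_Se_{H_i}\ge\delta1_S$ pointwise. Right multiplication by $e_{H_i}$ preserves positivity. Hence
\[
\delta^k|S|\le\langle 1_Se_{H_1}\cdots e_{H_k},1_S\rangle\le\frac{|S|^2}{|G|}+\eta|S|,
\]
where we split $1_S$ into its mean and its mean-zero part.
\end{proof}

The norm bound required here can be replaced by a bound on the number of large singular values. Put
\[
z(G)=\Big(\sum_{\rho\in\widehat G,\ \rho\ne1}d_\rho^{-2}\Big)^{1/2}.
\]
Liebeck and Shalev \cite{LiSh} proved that $z(G)\to0$ as $|G|\to\infty$ through non-Abelian simple groups.

\begin{prop}\label{prop:lift}
Let $c>0$, $\eta\ge0$ and $K=\lceil3/c\rceil$. Suppose that $H_1,\dots,H_k\le G$ have $(\eps,\delta)$-codes, and put $T=e_{H_1}\cdots e_{H_k}$. Assume that for every non-trivial $\rho\in\widehat G$, at most $d_\rho^{1-c}$ singular values of $\rho(T)$ exceed $\eta$. Then $G$ has a
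\[
\big(kK\eps,\ \delta^{kK}-K\eta-z(G)\big)\text{-code}.
\]
It is $kKw$-local if the given codes are $w$-local.
\end{prop}

\begin{proof}
Truncating the singular value decomposition gives matrices $B_\rho$ with
\[
\|B_\rho\|\le1,\qquad\|B_\rho\|_{HS}^2\le d_\rho^{1-c},\qquad\|\rho(T)-B_\rho\|\le\eta .
\]
Let $g_1,\dots,g_K$ be independent uniform elements of $G$ and set $Y_\rho=\prod_{i=1}^K\rho(g_i)B_\rho\rho(g_i)^{-1}$. By telescoping,
\[
\Big\|\rho\Big(\prod_{i=1}^Kg_iTg_i^{-1}\Big)-Y_\rho\Big\|\le K\eta.
\]
Schur's lemma gives $\E\|Y\rho(g)B\rho(g)^{-1}\|_{HS}^2=\|Y\|_{HS}^2\|B\|_{HS}^2/d_\rho$ for fixed $Y,B$ and uniform $g$. Therefore $\E\|Y_\rho\|_{HS}^2\le d_\rho^{1-cK}\le d_\rho^{-2}$. Summing over $\rho$, we find $g_1,\dots,g_K$ such that $\|Y_\rho\|\le z(G)$ for all non-trivial $\rho$. Apply Lemma \ref{le:tanner} to the $kK$ subgroups $g_iH_jg_i^{-1}$.
\end{proof}

Call $L\le G$ \emph{$c$-large} if $\rk\rho(e_L)\le d_\rho^{1-c}$ for all non-trivial $\rho\in\widehat G$. Taking $k=1$ and $\eta=0$ we obtain the following.

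\begin{corollary}\label{cor:lift}
Let $c,\delta>0$ and $K=\lceil3/c\rceil$. Let $G$ be a non-Abelian simple group whose order is sufficiently large in terms of $c$ and $\delta$. If a $c$-large subgroup of $G$ has an $(\eps/K,\delta)$-code, then $G$ has an $(\eps,\delta^K/2)$-code. It is $Kw$-local if the given code is $w$-local.
\end{corollary}

\section{Frobenius groups}\label{sec:frobenius}

This section supplies the codes on subgroups which we use in characteristic different from $\ell$.

\begin{prop}\label{prop:frob}
For every $\F$ and $\eps\in(0,1)$ there exist $\delta>0$ and $N_0$ with the following property. Let $A=U\rtimes\langle\gamma\rangle$, where $U\neq1$ is an Abelian group of order prime to $\ell$, the element $\gamma$ has order $N\ge N_0\log|U|$, and no non-trivial power of $\gamma$ fixes a non-trivial element of $U$. Then $A$ has an $(\eps,\delta)$-code.
\end{prop}

We use a first moment argument, as in \cite{BM,BW}. There the Fourier blocks have bounded size. Here their size $N$ is unbounded, and the main task is to count words of small weight whose blocks have given ranks.

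\subsection{The Fourier blocks}

Write $x\in\F[A]$ as $x=\sum_{s\in\Z_N}x_s\gamma^s$ with $x_s\in\F[U]$. Let $B$ be the two-sided ideal of those $x$ for which every $x_s$ has coefficient sum zero. It has dimension $(|U|-1)N$.

For a character $\xi\colon U\to\overline\F^\times$, extended linearly to $\F[U]$, put $\xi_a(y)=\xi(\gamma^ay\gamma^{-a})$. Choose a set $\Xi$ of representatives of the $\gamma$-orbits of non-trivial characters. Then the $\xi_a$, with $\xi\in\Xi$ and $a\in\Z_N$, list every non-trivial character exactly once. Define
\begin{equation}\label{eq:block}
M^\xi(x)_{a,b}=\xi_a(x_{b-a}),\qquad a,b\in\Z_N.
\end{equation}
Each $M^\xi$ is multiplicative. By Fourier inversion on $U$ and a dimension count, these maps give an isomorphism $\overline\F\otimes B\cong\prod_{\xi\in\Xi}M_N(\overline\F)$. Hence $B\cong\prod_jM_N(\F^{(j)})$ for some finite extensions $\F^{(j)}$ of $\F$. If $x^{(j)}$ are the components of $x\in B$, then
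\[
\kappa(x):=\sum_{\xi\in\Xi}\rk M^\xi(x)=\sum_j[\F^{(j)}:\F]\rk x^{(j)}.
\]

\subsection{Counting words of small weight}

Let $h_r$ be the $r$-ary entropy function, so that $h_r(\tau)\to0$ as $\tau\to0$.

\begin{lemma}\label{le:count}
Let $\Lambda,\kappa\ge1$ be integers and let $0<\tau\le1/2$. The number of $x\in B$ with $\kappa(x)=\kappa$ and weight at most $\tau^2|A|$ does not exceed
\begin{equation}\label{eq:count}
N\,|U|^\kappa\cdot r^{h_r(\tau)N}\cdot e^{4\kappa N/\sqrt\Lambda}\cdot r^{8\Lambda(\tau+h_r(\tau))\kappa N}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:block}, the element $x_s$ corresponds to the $s$-th diagonals of the matrices $M^\xi(x)$. We record a small amount of information about $x$, and then reveal the diagonals one at a time.

\emph{Step 1: heavy diagonals.} Call $s$ heavy if $x_s$ has weight greater than $\tau|U|$. At most $\tau N$ residues are heavy. Consider the periodic sequence $1_{\{s\text{ heavy}\}}-\tau$, and start it at a point where its partial sums are maximal. This shows that, after replacing $x$ by a suitable $x\gamma^{-s_0}$,
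\begin{equation}\label{eq:prefix}
\text{at most $\tau j$ of the integers $0,\dots,j-1$ are heavy, for every }j\ge1.
\end{equation}
The replacement preserves weights and ranks, and costs a factor $N$ in the count. We record the set of heavy residues and the ranks $k_\xi=\rk M^\xi(x)$. There are at most $r^{h_r(\tau)N}$ and $|U|^\kappa$ possibilities, respectively.

\emph{Step 2: linear dependencies.} Fix $\xi$ with $k=k_\xi\ge1$, and extend $M=M^\xi(x)$ periodically to $\Z\times\Z$. Let $\alpha(a)$ be the least $j\ge0$ such that row $a$ lies in the span of rows $a+1,\dots,a+j$. Let $\beta(b)$ be the least $j\ge0$ such that column $b$ lies in the span of columns $b-j,\dots,b-1$.

For any integer $c$, the rows $a$ with $a\le c<a+\alpha(a)$ form a basis of the row space, so there are $k$ of them. Summing over $c$ modulo $N$, and arguing in the same way for columns, we get
\[
\sum_{a\in\Z_N}\alpha(a)=\sum_{b\in\Z_N}\beta(b)=kN.
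\]
(This identity is familiar from the theory of positroids \cite{KLS}.)

We record $\lfloor\alpha/\Lambda\rfloor$ and $\lfloor\beta/\Lambda\rfloor$. The number of sequences of $N$ non-negative integers with sum at most $uN$ is at most
\[
\exp\big(N(\log(1+u)+u\log(1+1/u))\big)\le e^{2N\sqrt u}.
\]
Take $u=k/\Lambda$ and use $\sqrt k\le k$. For all $\xi$ together there are then at most $e^{4\kappa N/\sqrt\Lambda}$ possible records. Put $\bar\alpha=\Lambda(\lfloor\alpha/\Lambda\rfloor+1)$ and define $\bar\beta$ similarly. These functions are determined by the record, they majorize $\alpha$ and $\beta$, and each has sum at most $2\Lambda kN$.

\emph{Step 3: predictable entries.} We claim that if $b-a=s\ge\bar\alpha(a)+\bar\beta(b)$, then $M_{a,b}$ is determined by the record and $x_0,\dots,x_{s-1}$. Put $c=a+\bar\alpha(a)$, $I=\{a+1,\dots,c\}$ and $J=\{c,\dots,b-1\}$. The submatrices $M_{a,J}$, $M_{I,J}$ and $M_{I,b}$ only involve diagonals $0,\dots,s-1$, so they are known.

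Row $a$ is a combination of the rows in $I$. We can therefore choose, from the known data, a vector $\lambda$ with $M_{a,J}=\lambda M_{I,J}$. Column $b$ is a combination of the columns in $J$, with some coefficient vector $\mu$. Thus
\[
M_{a,b}=M_{a,J}\mu=\lambda M_{I,J}\mu=\lambda M_{I,b},
\]
which proves the claim.

\emph{Step 4: revealing the diagonals.} The trivial character vanishes on $x_s$, and so do the characters $\xi_a$ with $k_\xi=0$. By Step 3, the record and $x_0,\dots,x_{s-1}$ determine the values at $x_s$ of all characters outside a known set of size at most
\[
n_s=\sum_{\xi\colon k_\xi\ge1}\Big(\#\{a\in\Z_N\colon2\bar\alpha_\xi(a)>s\}+\#\{b\in\Z_N\colon2\bar\beta_\xi(b)>s\}\Big).
\]
So $x_s$ lies in a known coset of an ideal of $\F[U]$ of dimension at most $n_s$. There are at most $r^{n_s}$ choices if $s$ is heavy. Otherwise there are at most $r^{h_r(\tau)n_s}$ choices, by Lemma \ref{le:entropy}.

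The sequence $n_s$ is non-increasing and $\sum_{s\ge0}n_s\le8\Lambda\kappa N$. Summation by parts and \eqref{eq:prefix} give $\sum_{s\text{ heavy}}n_s\le\tau\sum_sn_s$. This yields the last factor in \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frob}]
Put $\eps'=\eps/3$. Choose $\Lambda$ large and then $\tau$ small, so that the product of the last three factors in \eqref{eq:count} is at most $r^{\eps'\kappa N/4}$. We have $N<|U|$, so for large $N_0$ we also have $N|U|^\kappa\le r^{\eps'\kappa N/4}$.

Let $t=\lceil\eps'N\rceil$. Let $R_j$ be independent uniform $N\times t$ matrices over $\F^{(j)}$, and set
\[
C=\{x\in B\colon x^{(j)}R_j=0\text{ for all }j\}.
\]
This is a left ideal of $\F[A]$. Its codimension is at most $(|U|^{-1}+\eps'+N^{-1})|A|$, which is at most $\eps|A|$ for large $N_0$. A given $x\in B$ belongs to $C$ with probability $r^{-t\kappa(x)}$. So the expected number of non-zero words of $C$ of weight at most $\tau^2|A|$ is at most $\sum_{\kappa\ge1}r^{-\eps'\kappa N/2}$. For large $N_0$ this is less than one, and we take $\delta=\tau^2$.
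\end{proof}

\section{Alternating groups}\label{sec:alt}

We now prove Theorem \ref{thm:local}(i). For subgroups $X,Y$ of a finite group, write
\[
\eta(X,Y)=\max_\rho\|\rho(e_Xe_Y-e_{\langle X,Y\rangle})\|,
\]
where $\rho$ runs over the irreducible representations of $\langle X,Y\rangle$. This quantity is symmetric in $X$ and $Y$. We use polynomial shears of the kind introduced by Caprace and Kassabov \cite{CK} to construct expanding generators of alternating groups.

\subsection{A subgroup with six generators}

Let $p\ge11$ be a prime with $p\equiv3\pmod4$ and $p\ne\ell$. It will be chosen in terms of $\F$ and $\eps$, and $n$ will be large in terms of $p$.

For $j\ge4$ there are at least $p^j/(2j)\ge p^3$ monic irreducible polynomials of degree $j$ over $\F_p$. Expanding $n$ in base $p^3$, we find distinct monic irreducible polynomials $f_1,\dots,f_k\in\F_p[t]$, with $k=O_p(\log n)$, such that the sets $\Omega_j=(\F_p[t]/(f_j))^3$ satisfy
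\[
0\le n-\sum_j|\Omega_j|<p^{12}.
\]
Identify $\{1,\dots,n\}$ with the disjoint union of the $\Omega_j$ and the leftover points. The leftover points will be fixed throughout.

Define six groups of order $p$, acting simultaneously on all $\Omega_j$. In each formula $a$ runs over $\F_p$ and the other two coordinates are unchanged:
\begin{align*}
X_1&\colon x_1\mapsto x_1+ax_2,& X_2&\colon x_2\mapsto x_2+ax_3,& X_3&\colon x_3\mapsto x_3+ax_1,\\
X_4&\colon x_3\mapsto x_3+atx_1,& X_5&\colon x_3\mapsto x_3+ax_1^2,& X_6&\colon x_3\mapsto x_3+a.
\end{align*}
Let $L=\langle X_1,\dots,X_6\rangle$.

\begin{lemma}\label{le:generate}
We have $L=\prod_j\Alt(\Omega_j)$.
\end{lemma}

\begin{proof}
The generators have odd order, so they act on each $\Omega_j$ by even permutations. By the commutator relations for elementary matrices, $X_1,\dots,X_4$ generate all shears $x_i\mapsto x_i+f(t)x_{i'}$ with $i\ne i'$ and $f\in\F_p[t]$. So the group $\Gamma$ induced by $L$ on $\Omega_j=\F_q^3$ contains $\mathrm{ASL}_3(q)$. In particular it is $2$-transitive and contains the group $T$ of translations.

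By Li's classification \cite[Theorem 1.1]{Li}, a $2$-transitive group with a regular non-cyclic Abelian subgroup of odd order either contains the alternating group or has a regular normal elementary Abelian subgroup $E$. Suppose the latter holds. The $p$-group $T$ centralizes a non-trivial element of $E$. This element lies in $T$, since a regular Abelian group is its own centralizer. As $T$ is a minimal normal subgroup of $\mathrm{ASL}_3(q)$, we get $E=T$. But $X_5$ does not normalize $T$. Hence $\Gamma=\Alt(\Omega_j)$.

The shear $x_3\mapsto x_3+f_j(t)x_1$ is trivial on $\Omega_j$ and on no other block. So the projections of $L$ onto the simple factors have distinct kernels, and $L$ is the full product.
\end{proof}

\begin{lemma}\label{le:shear}
For all $i\neq i'$ we have $\eta(X_i,X_{i'})\le\sqrt{2/p}$.
\end{lemma}

\begin{proof}
The groups $X_3,\dots,X_6$ commute with each other. In the remaining cases $i<i'$, write $X_i=\{\sigma_a\}$, let $y$ be the element of $X_{i'}$ with parameter $1$, and put $y_a=\sigma_a^{-1}y\sigma_a$. With $f(x_1)\in\{x_1,tx_1,x_1^2,1\}$, the map $y_a$ sends $(x_1,x_2,x_3)$ to
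\[
(x_1-ax_3,\ x_2+x_3,\ x_3),\qquad(x_1,\ x_2,\ x_3+f(x_1+ax_2)),\qquad(x_1,\ x_2-af(x_1),\ x_3+f(x_1))
\]
in the cases $(i,i')=(1,2)$, $(1,\ge3)$ and $(2,\ge3)$, respectively. So the $y_a$ generate an elementary Abelian normal subgroup $Y$ of $\langle X_i,X_{i'}\rangle=YX_i$, and $y_a$ is a polynomial of degree at most two in $a$.

Consider an irreducible representation $\rho$ of $YX_i$. If $Y$ acts by scalars, the two projections commute and there is nothing to prove. Otherwise the space is the orthogonal sum of the $p$ spaces $\rho(\sigma_a)V_\psi$, where $V_\psi$ is the eigenspace of a non-trivial character $\psi$ of $Y$. On the $a$-th summand, $y$ acts by the scalar $\psi(y_a)$. This scalar is not identically one, so it equals one for at most two values of $a$. An $X_i$-fixed vector has components of equal norm in all summands. Hence $\|\rho(e_{X_{i'}}e_{X_i})\|^2\le2/p$.
\end{proof}

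\begin{lemma}\label{le:altlarge}
For $n$ sufficiently large in terms of $p$, the subgroup $L$ is $1/7$-large in $\Alt(n)$.
\end{lemma}

\begin{proof}
Let $\rho$ be a non-trivial irreducible representation, with character $\chi$ and dimension $d$. Put $m=\rk\rho(e_L)$.

The number $m^2$ is at most the number of double cosets of $L$. The group $L$ has $k'=O_p(\log n)$ orbits, and index $2^k$ in the corresponding Young subgroup. Double cosets of a Young subgroup correspond to contingency tables, so
\[
m^2\le4^k(n+1)^{k'^2}=\exp(O_p(\log^3n)).
\]
This settles the case $d>\exp(\log^4n)$.

For smaller $d$ we use the following bound \cite[Proposition 6.1]{LST}: if $n$ is large and $\sigma\in\Alt(n)$ has at most $\sqrt n$ fixed points, then $|\chi(\sigma)|\le d^{5/6}$. A uniform element of an alternating group satisfies $\E2^{\fix\sigma}\le2e$. So a uniform $\sigma\in L$ has more than $\sqrt n$ fixed points with probability at most $(2e)^k2^{p^{12}-\sqrt n}\le1/d$. Thus $m=\E\chi(\sigma)\le d^{5/6}+1\le d^{6/7}$, since $d\ge n-1$.
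\end{proof}

\subsection{Proof of Theorem \ref{thm:local}(i)}

Let $D$ be the group of maps $(x_1,x_2,x_3)\mapsto(x_1,\lambda^2x_2,\lambda x_3)$, where $\lambda$ is a square in $\F_p^\times$. Its order $(p-1)/2$ is odd, so $D\le L$. It normalizes each $X_i$, multiplying the parameter by $\lambda^{-2}$ for $i=1$ and by $\lambda$ otherwise. Thus $H_i=X_iD$ is a Frobenius group $\Z_p\rtimes\Z_{(p-1)/2}$.

By Proposition \ref{prop:frob}, for large $p$ each $H_i$ has an $(\eps/126,\delta_0)$-code, where $\delta_0$ does not depend on $p$. Since $e_D$ commutes with each $e_{X_i}$, we have $e_{H_1}\cdots e_{H_6}=e_De_{X_1}\cdots e_{X_6}$. By Lemmas \ref{le:shear} and \ref{le:angles}, this element has norm $O(p^{-1/2})$ in every non-trivial irreducible representation of $L$. Fix $p$ so large that this norm is at most $\delta_0^6/2$.

The groups $H_i$ have order less than $p^2$. Lemma \ref{le:tanner} therefore gives a $6p^2$-local $(\eps/21,\delta_0^6/2)$-code on $L$. Lemma \ref{le:altlarge} and Corollary \ref{cor:lift}, with $K=21$, give the required code $C$ on $\Alt(n)$. For $\Sym(n)$ take $\F[\Sym(n)]C$, which has the same rate and locality, and half the relative distance. \qed

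\section{Groups of Lie type}\label{sec:lie}

\subsection{Reduction to three families}

\begin{lemma}\label{le:lielarge}
For every $b>0$ there is $c>0$ with the following property. If $G$ is a sufficiently large simple group of Lie type, then every subgroup $L$ with $|L|\ge|G|^b$ is $c$-large.
\end{lemma}

\begin{proof}
Larsen and Tiep \cite[Theorem A]{LT} proved that there is an absolute constant $c_0>0$ such that
\[
|\chi(g)|\le\chi(1)^{1-c_0\log|g^G|/\log|G|}
\]
for all irreducible characters $\chi$ and all $g\in G$.

We claim that, for some $b'=b'(b)>0$, at most $|G|^{b/2}$ elements lie in conjugacy classes of size at most $|G|^{b'}$. If the rank is large in terms of $b$, then $G$ has at most $|G|^{b/4}$ classes \cite{FG}, so any $b'\le b/4$ works. In bounded rank, the least degree of a non-trivial representation is at least a fixed positive power of $|G|$ \cite{LaSe}. Hence so is the size of every non-trivial class, and the claim follows.

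Averaging the character of $\rho\ne1$ over $L$ gives
\[
\rk\rho(e_L)/d_\rho\le|G|^{-b/2}+d_\rho^{-c_0b'}.
\]
This suffices, because $d_\rho\le|G|^{1/2}$ and $d_\rho$ tends to infinity with $|G|$.
\end{proof}

\begin{lemma}\label{le:subgroups}
There is an absolute constant $b>0$ such that every sufficiently large simple group $G$ of Lie type in characteristic $p$ has a subgroup $S$ with $|S|\ge|G|^b$ of one of the following forms, with $q$ a power of $p$: the group $\PSL_2(q)$, the Suzuki group $\Sz(q)$, or a central quotient of $\SL_n(q)$ with $n\ge3$.
\end{lemma}

\begin{proof}
We use standard subgroups, for which see \cite{Wi}. For linear and Suzuki groups take $S=G$. For unitary, symplectic and orthogonal groups of Witt index $m\ge3$, a Levi subgroup of the stabilizer of a maximal totally singular subspace contains a central quotient of $\SL_m$. The remaining groups $\mathrm{PSU}_3(q)$, $\mathrm{PSU}_4(q)$, $\mathrm{PSU}_5(q)$ and $\mathrm{PSp}_4(q)$ contain $\PSL_2(q)$, as $\Omega_3(q)$ for odd $q$ and as $\SL_2(q)$ for even $q$. Next, ${}^2G_2(q)$ contains $\PSL_2(q)$, and ${}^2F_4(q)$ contains $\Sz(q)$. The other exceptional groups contain a central quotient of $\SL_3(q)$ generated by long root subgroups.
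\end{proof}

\subsection{Characteristic different from $\ell$}

We prove Theorem \ref{thm:main} for $p\ne\ell$. By Lemma \ref{le:lielarge} and Corollary \ref{cor:lift}, it suffices to find in $S$ a Frobenius group $U\rtimes\Z_N$ as in Proposition \ref{prop:frob}, with $|U|\ge|S|^{1/5}$ and $N/\log|U|\to\infty$ as $|S|\to\infty$.

In $\PSL_2(q)$ take the Borel subgroup, for which $|U|=q$ and $N\ge(q-1)/2$. In $\Sz(q)$ take the centre of a Sylow $2$-subgroup together with the torus, for which $|U|=q$ and $N=q-1$.

For $\SL_n(q)$ with $n\ge3$, put $m=\lceil n/2\rceil$ and take the matrices
\[
\begin{pmatrix}z&u\\0&I_{n-m}\end{pmatrix}.
\]
Here $u$ is arbitrary and $z$ runs over the elements of norm one in $\F_{q^m}^\times\le\mathrm{GL}_m(q)$. This group meets the centre trivially, so it embeds in $S$. It has $|U|=q^{m(n-m)}\ge q^{2n^2/9}$ and $N=(q^m-1)/(q-1)\ge q^{m-1}$, as required.

\subsection{Characteristic $\ell$, rank one}

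\begin{prop}\label{prop:rankone}
Theorem \ref{thm:local}(ii) holds for the groups $\PSL_2(q)$ and $\Sz(q)$.
\end{prop}

\begin{proof}
Let $S$ be one of these groups. We represent its elements by $\nu\times\nu$ matrices, with $\nu=2$ (up to sign) or $\nu=4$. We need the following features of the standard matrix forms, given in \cite{Su} for $\Sz(q)$.

There are elementary Abelian groups $Z^+$ and $Z^-$ of order $q$, consisting of upper and lower unitriangular matrices respectively. We have $u_{1\nu}\ne0$ for $1\ne u\in Z^+$, and $v_{\nu1}\ne0$ for $1\ne v\in Z^-$. There is also a torus $d(t)=\diag(t^{w_1},\dots,t^{w_\nu})$, $t\in\F_q^\times$, with $w_1>\dots>w_\nu$ and $w_1-w_\nu\le3\sqrt q$. For $\Sz(2^{2m+1})$ the exponents are $\pm(1+2^m)$ and $\pm2^m$.

Put $\delta_0=\eps/(600s)$, and fix $s$ so large that $h=\ell^s$ satisfies $h\ge256$ and $300h^{-1/4}\le\delta_0^{600}/4$. Let $q$ be large. Choose subgroups $H^\pm\le Z^\pm$ of order $h$, and let $H_1=H^+$ and $H_2=d(t)^{-1}H^-d(t)$. By Lemma \ref{le:bch}, both have $(\eps/600,\delta_0)$-codes.

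We first choose $t$ so that there are no short relations between $H_1$ and $H_2$, by counting roots as in \cite{GHSSV}. For non-trivial $u_i\in H^+$ and $v_i\in H^-$, the trace of
\[
\prod_{i=1}^ju_i\,d(t)^{-1}v_i\,d(t)
\]
is a Laurent polynomial in $t$ with exponents of absolute value at most $j(w_1-w_\nu)$. The coefficient of $t^{j(w_1-w_\nu)}$ is $\prod_i(u_i)_{1\nu}(v_i)_{\nu1}\ne0$. So the product is trivial in $S$ for at most $12j\sqrt q$ values of $t$.

Let $J$ be the largest integer with $h^{2J}\le q^{1/4}$. There are at most $h^{2J}$ such products with $1\le j\le J$, so some $t$ makes all of them non-trivial. Fix this $t$. By cyclic reduction, a product of $2J$ elements taken alternately from $H_1$ and $H_2$ is then trivial in $S$ only if it is trivial in the free product $H_1*H_2$.

In the regular representation of $H_1*H_2$, the norm of $e_{H_1}e_{H_2}$ is $2\sqrt{h-1}/h$. This is the normalized spectral radius of the $h$-regular Bass--Serre tree. So a uniformly random product of the above kind is trivial with probability at most $(4/h)^J$.

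Every non-trivial irreducible character of $S$ satisfies $|\chi(g)|\le C_0q^{-1/2}\chi(1)$ for $g\ne1$, with an absolute constant $C_0$ \cite{Gl}. With $T=e_{H_1}e_{H_2}$ and $\rho\ne1$ we obtain
\[
d_\rho^{-1}\tr\rho(TT^*)^J=d_\rho^{-1}\tr\rho(T)^J\le(4/h)^J+C_0q^{-1/2}.
\]
The proportion of singular values of $\rho(T)$ exceeding $h^{-1/4}$ is therefore at most
\[
(4h^{-1/2})^J+C_0h^{J/2}q^{-1/2}\le h^{1/4}q^{-1/32}+C_0q^{-7/16}\le q^{-1/40}\le d_\rho^{-1/100}.
\]
Here we used that $q$ is large and $d_\rho\le q^{5/2}$. Proposition \ref{prop:lift}, with $k=2$ and $K=300$, gives a $600h$-local $(\eps,\delta_0^{600}/2)$-code on $S$.
\end{proof}

\subsection{Characteristic $\ell$, higher rank}

The subgroups in the next lemma are of the type used by Ershov and Jaikin-Zapirain \cite{EJ} to prove property (T) for elementary linear groups.

\begin{lemma}\label{le:sl}
For every $\eps\in(0,1)$ there exist $s$, $w$ and $\delta>0$ with the following property. If $q$ is a power of $\ell$ and $m$ is a multiple of $s$, then every central quotient of $\SL_{3m}(q)$ has a $w$-local $(\eps,\delta)$-code.
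\end{lemma}

\begin{proof}
The ring $R=M_m(\F_q)$ contains a field $E$ of order $\ell^s$ with $1\in E$. It is generated as a ring by $1$ and three elements $a_1,a_2,a_3$. Let $W=E+\sum_iEa_iE$ be the $E$-bimodule they span. Its dimension over $\F_\ell$ is at most $4s^2$.

Write $u_{ij}(x)$ for the elementary $3\times3$ matrices over $R$, and put
\[
X_1=u_{12}(E),\qquad X_2=u_{23}(E),\qquad X_3=u_{31}(W).
\]
The group generated by these contains all $u_{ij}(1)$. It follows that the set of $x$ for which it contains $u_{ij}(x)$ does not depend on $i,j$, and is a subring containing $W$. So the three groups generate $\SL_{3m}(q)$.

We claim that $\eta(X_i,X_j)\le\ell^{-s/2}$ for $i\ne j$. The commutator of $u_{31}(x)$ and $u_{12}(y)$ is $u_{32}(xy)$, and $u_{32}(W)$ is central in $\langle X_1,X_3\rangle$. In an irreducible representation $\rho$ of this group it acts by a character $\psi$ of $W$. If $\psi$ is trivial, the two projections commute.

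Otherwise, for $y\ne0$ the character $x\mapsto\psi(xy)$ is non-trivial, because $Wy=W$. So $u_{12}(y)$ maps the $X_3$-fixed vectors to vectors orthogonal to them. Hence $\rho(e_{X_3}e_{X_1}e_{X_3})=\ell^{-s}\rho(e_{X_3})$. This proves the claim for this pair, and the other two pairs are treated in the same way.

Each $X_i$ embeds in any central quotient. By Lemma \ref{le:bch} it has an $(\eps/3,\delta_0)$-code with $\delta_0=\eps/(12s^2)$. By Lemma \ref{le:angles}, the element $e_{X_1}e_{X_2}e_{X_3}$ has norm $O(\ell^{-s/2})$ in every non-trivial irreducible representation. For large $s$ this is at most $\delta_0^3/2$, and Lemma \ref{le:tanner} applies.
\end{proof}

\begin{proof}[Conclusion of the proofs of Theorems \ref{thm:main} and \ref{thm:local}]
It remains to treat groups $G$ of Lie type in characteristic $\ell$. Let $S$ be as in Lemma \ref{le:subgroups}. If $S$ is $\PSL_2(q)$ or $\Sz(q)$, combine Proposition \ref{prop:rankone}, Lemma \ref{le:lielarge} and Corollary \ref{cor:lift}.

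Suppose now that $S$ is a central quotient of $\SL_n(q)$ with $n\ge3$. Whenever $n/2\le3m\le n$, the image $L$ of $\SL_{3m}(q)$ in $S$ satisfies $|L|\ge|G|^{b_1}$ with an absolute constant $b_1>0$. By Lemma \ref{le:lielarge} it is $c$-large for an absolute constant $c$. Let $K=\lceil3/c\rceil$, and let $s$ be given by Lemma \ref{le:sl} for $\eps/K$.

If $n\ge3s$, take $m=s\lfloor n/(3s)\rfloor$ and apply Lemma \ref{le:sl} and Corollary \ref{cor:lift}.

If $n<3s$, then $S$ contains $\PSL_2(q)$, whose order is at least $|G|^{b_2}$ with $b_2=b_2(s)>0$. Proposition \ref{prop:rankone} provides local codes on this subgroup at every rate below one. So Lemma \ref{le:lielarge} and Corollary \ref{cor:lift} apply again.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{enumerate}[(I)]
\item The values of $\delta$ obtained above are very small. Do codes on non-Abelian simple groups attain the Gilbert--Varshamov bound?
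\medskip
\item The codes built from Proposition \ref{prop:frob} on large subgroups are not known to be local. Are there good local binary codes on the groups $\PSL_2(p)$ for all primes $p$?
\medskip
\item The conjugating elements in Proposition \ref{prop:lift} are random. It would be interesting to choose them explicitly, in particular for $\Alt(n)$.
\medskip
\item Our methods say nothing about Abelian simple groups, that is, about cyclic codes of prime length.
\end{enumerate}

\appendix

\section{Auxiliary lemmas}

The lemmas below are variants of known facts. The first is a coset version of a bound of Shparlinski \cite{Sh}, which is also used in \cite{BM,BW}.

\begin{lemma}\label{le:entropy}
Let $I\subseteq\F[U]$ be an ideal of dimension $n$ and let $\tau\le1-1/r$. Any coset of $I$ contains at most $r^{h_r(\tau)n}$ words of weight at most $\tau|U|$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on the set of such words, assumed non-empty. Choose $n$ coordinates which determine an element of $I$. Every translate of this set of coordinates determines an element of the coset. Use subadditivity of the base $r$ entropy $H$, and average over the translates. This gives
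\[
H(X)\le\frac n{|U|}\sum_{u\in U}H(X_u)\le\frac n{|U|}\sum_{u\in U}h_r\big(\mathbb P(X_u\ne0)\big)\le nh_r(\tau),
\]
since $h_r$ is concave, and increasing on $[0,1-1/r]$.
\end{proof}

The second lemma uses extended BCH codes.

\begin{lemma}\label{le:bch}
An elementary Abelian group of order $\ell^s$ has an $(\eps,\eps/s)$-code over $\F$.
\end{lemma}

\begin{proof}
Identify the group with $\F_{\ell^s}$ and put $m=\lfloor\eps\ell^s/s\rfloor$. Consider the functions $x\colon\F_{\ell^s}\to\F_\ell$ such that $\sum_ux(u)u^j=0$ for $0\le j<m$. They form a translation-invariant space of codimension at most $sm$. By the Vandermonde determinant, a non-zero element has weight greater than $m$. Extending scalars to $\F$ preserves the dimension and the minimum distance.
\end{proof}

The last lemma belongs to the method of angles between subspaces \cite{DJ,EJ,Ka}.

\begin{lemma}\label{le:angles}
Suppose that $X_1,\dots,X_k$ generate a finite group $L$, and that $\eta(X_i,X_j)\le\eta\le1/(2k)$ for $i\ne j$. Then $\|\rho(e_{X_1}\cdots e_{X_k})\|\le3k^{3/2}\eta$ for all non-trivial $\rho\in\widehat L$.
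\end{lemma}

\begin{proof}
Put $P_i=\rho(e_{X_i})$, $Q_i=1-P_i$ and $\Delta=\sum_iQ_i$. On the orthogonal complement of the common range of $P_i$ and $P_j$ we have $\|P_i+P_j\|\le1+\eta$. So the non-zero eigenvalues of $Q_i+Q_j$ are at least $1-\eta$. It follows that $Q_iQ_j+Q_jQ_i\ge-\eta(Q_i+Q_j)$, and summing over pairs gives $\Delta^2\ge\Delta/2$. As $\rho$ has no invariant vectors, $\Delta\ge1/2$.

Let $T=P_1\cdots P_k$. We have $\|P_iP_j-P_jP_i\|\le2\eta$. Commuting $Q_i$ past $P_1,\dots,P_{i-1}$ therefore shows that $\|Q_iT\|\le2k\eta$. For a unit vector $v$ we conclude that
\[
\|Tv\|^2\le2\sum_i\|Q_iTv\|^2\le8k^3\eta^2.\qedhere
\]
\end{proof}

\end{document}
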